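\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\operatorname{m}}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tors}{\operatorname{tors}}

\title{$R$-equivalence and the equivariant Chow groups of algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

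\begin{abstract}
Let $T$ be an algebraic torus. We show that $\CH^*(BT)$ is finitely generated over all field extensions if and only if $BT$ is retract rational, and that it is torsion-free for all powers of $T$ and all field extensions if and only if $T$ is special. For every prime $p$, we determine the codimensions in which $p$-torsion, and infinite $p$-torsion, can occur. The main tool is a filtration on the group of $R$-equivalence classes of the dual torus, whose graded pieces are subquotients of $\CH^*(BT)_{\tors}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a torus over a field $F$. The Chow ring of the classifying space $BT$ was introduced by B.~Totaro \cite{Tot99}. Its component of degree $n$ is
\[\CH^n(BT):=\CH^n(U/T),\]
where $U\to U/T$ is a $T$-torsor and $U$ is open in a representation of $T$, with complement of codimension greater than $n$.

Fix a finite Galois extension $E/F$ splitting $T$. Let $G$ be its Galois group, and let $L$ be the character lattice of $T$. Then $\CH^*(BT_E)=\Sym(L)$. The kernel of the restriction map $\CH^*(BT)\to \Sym(L)^G$ is the torsion subgroup $\CH^*(BT)_{\tors}$, and it is killed by $|G|$. This subgroup therefore measures a failure of Galois descent for algebraic cycles. It also enters the problem, raised by J.-L.~Colliot-Th\'el\`ene \cite{CT95}, of computing the unramified cohomology of tori. The formula of S.~Blinstein and A.~Merkurjev \cite{BM} in degree $3$ involves $\CH^2(BT)_{\tors}$, and that of C.~Demarche and H.~Long \cite{DL} in degree $4$ involves $\CH^3(BT)_{\tors}$.

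Recall that $T$ is \emph{special} if $H^1(K,T)=0$ for all field extensions $K/F$. The following results are known.
\begin{itemize}
\item[--] The group $\CH^1(BT)$ is torsion-free, and $\CH^2(BT)_{\tors}$ is finite and killed by $2$; see \cite[Theorem 4.7]{BM}. Merkurjev \cite{Mer} bounded the latter group in terms of $G$ and $L$, and F.~Scavia \cite{Sca} showed that it can be non-zero.
\item[--] The ring $\CH^*(BT)$ is torsion-free when $T$ is special. This is due to N.~Karpenko for quasi-trivial tori and to F.~Sala in general; see \cite{Sala}.
\item[--] Sala computed $\CH^*(BT)$ when $T$ has a resolution by two special tori. He found such a torus, split by a quaternion extension, with $\CH^3(BT)_{\tors}\neq 0$; see \cite[Theorem 5.8]{Sala}.
\end{itemize}
In the examples of Scavia and Sala the torsion groups are finite $2$-groups. To our knowledge, little was known in codimension at least $3$ outside of Sala's class of tori. For finite groups in place of tori, Totaro \cite{Tot16} showed that non-trivial unramified cohomology forces some Chow group of the classifying space to become infinite over a large field.

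\begin{question}\label{question}
For which tori is $\CH^*(BT)$ finitely generated? For which is it torsion-free? Which torsion can occur, and in which codimension?
\end{question}

We answer the first two parts in a form that is stable under field extension and, for the second, under taking powers of $T$. We say that $BT$ is \emph{retract rational} if one, equivalently each, of the varieties $U/T$ is. A \emph{transferred Euler class} in $\CH^*(BT_K)$ is the push-forward of the top Chern class of a representation of $T_{K'}$, where $K\subseteq K'\subseteq EK$.

\begin{thm}\label{main}
Let $T$ be a torus over a field $F$.
\begin{enumerate}[label=(\alph*)]
\item The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $BT$ is retract rational;
\item the ring $\CH^*(BT_K)$ is finitely generated for every field extension $K/F$;
\item the group $\CH^*(BT_K)$ is generated by transferred Euler classes for every field extension $K/F$;
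\item the map $\CH^*(BT)\to\CH^*(BT_K)$ is surjective for every regular field extension $K/F$.
\end{enumerate}
\item The torus $T$ is special if and only if $\CH^*(B(T^n)_K)$ is torsion-free for every $n\geq 1$ and every field extension $K/F$.
\end{enumerate}
\end{thm}

Condition (i) holds exactly when $T$ is the kernel of a surjection of special tori (see Lemma \ref{lattices}), so the implications starting from (i) are consequences of Sala's computation. The converses show that no description of that kind extends to any further torus. For example, let $T=R_{E/F}(\Gm)/\Gm$. Then $\CH^2(BT)$ is always torsion-free \cite{Mer}, but by \cite[Proposition 2]{CTS77} the conditions of (a) hold only when all Sylow subgroups of $G$ are cyclic.

Our next theorem concerns the last part of Question \ref{question}. In (b), (c) and (d), the base field is allowed to vary.

\begin{thm}\label{groups}
\begin{enumerate}[label=(\alph*)]
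\item Every finite abelian group is isomorphic to $\CH^3(BT)_{\tors}$ for some torus $T$ over $\Q$.
\item Let $p$ be a prime. There is a torus $T$ such that $\CH^n(BT)$ has non-zero $p$-torsion if and only if $n\geq 3$ or $n=p=2$. There is a torus $T$ such that $\CH^n(BT)$ has infinite $p$-torsion if and only if $n>p$.
\item Let $n\in\{3,4\}$. A torsion abelian group $A$ embeds in $\CH^n(BT)$ for some torus $T$ if and only if $(n-1)!\cdot A$ is finite.
\item A torsion abelian group embeds in $\CH^*(BT)$ for some torus $T$ if and only if it has finite exponent.
\end{enumerate}
\end{thm}

The case $n=2$ of (b) is given by \cite{BM} and \cite{Sca}. The infinite torsion has a single source, which is present for every torus and over every field. Let $T^\circ$ be the dual torus of $T$, and let $T^\circ(K)/R$ be its group of $R$-equivalence classes over $K$.

\begin{thm}\label{requiv}
Let $T$ be a torus over a field $F$. There is an integer $m\geq 3$, depending only on the $G$-lattice $L$, such that for every field extension $K/F$ there is a filtration
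\[T^\circ(K)/R=\mc F^3\supseteq \mc F^4\supseteq\dots\supseteq \mc F^{m+1}=0\]
in which $\mc F^n/\mc F^{n+1}$ is isomorphic to a subquotient of $\CH^n(BT_K)_{\tors}$. Moreover, $\mc F^3/\mc F^4$ is isomorphic to a subgroup of finite index of $\CH^3(BT_K)_{\tors}$.
\end{thm}

In particular, $\CH^*(BT)$ has torsion as soon as $T^\circ(F)/R\neq 0$. If $F$ is finitely generated over its prime field, then $T^\circ(F)/R$ is finite \cite{CTS77}, and it follows that $\CH^3(BT)$ is finitely generated. We do not know whether this holds in higher codimension, as the motivic Bass conjecture predicts. We also do not know whether Theorem \ref{groups}(c) holds for $n\geq 5$; the condition is necessary for every $n$.

To prove Theorem \ref{requiv}, we identify $T^\circ(F)$ with the term $A^1(BT,K_2)$ of the Brown--Gersten--Quillen spectral sequence, and we show that only $R$-trivial elements survive. Differentials on $A^1(-,K_2)$ have been used before to produce torsion cycles, notably on $\on{SL}_1(A)$; see for instance \cite[\S 10]{SK1}. The new point is that survival translates into a lifting property along the powers of the augmentation ideal of $\Z[L]$, which can be analysed with integer-valued polynomials.

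In Section \ref{sec2} we express retract rationality and $R$-equivalence in terms of lattices. Section \ref{sec3} studies the lifting property just mentioned, and Section \ref{sec4} contains the proof of Theorem \ref{requiv}. In Section \ref{sec5} we find torsion when $BT$ is retract rational. Theorems \ref{main} and \ref{groups} are proved in Sections \ref{sec6} and \ref{sec7}.

\section{Reformulation in terms of lattices}\label{sec2}

We keep the notation $T,E,G,L$ of the introduction. Let $F_s\supseteq E$ be a separable closure of $F$, with Galois group $\Gamma$ over $F$. For a $G$-lattice $M$, we write $D(M)$ for the $F$-torus with character lattice $M$, and $M\otimes\Gm$ for the $F$-torus with cocharacter lattice $M$. Thus $T=D(L)$, $T^\circ=L\otimes\Gm$, and $(M\otimes \Gm)(F)=(M\otimes F_s^\times)^\Gamma$.

A $G$-lattice $M$ is \emph{invertible} if it is a direct summand of a permutation lattice, and \emph{coflasque} if $H^1(H,M)=0$ for all subgroups $H\subseteq G$. Using \cite[Lemme 3]{CTS77}, we fix an exact sequence
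\begin{equation}\label{cofl}
0\to Q\to P\to L\to 0
\end{equation}
with $P$ permutation and $Q$ coflasque. These properties persist on restriction to a subgroup of $G$, and so under extension of the base field. Tensoring (\ref{cofl}) with $\Gm$ gives a flasque resolution of $T^\circ$. By \cite[Th\'eor\`eme 2]{CTS77}, for every field extension $K/F$ we have
\begin{equation}\label{R}
T^\circ(K)/R=\on{Coker}\bigl((P\otimes\Gm)(K)\to T^\circ(K)\bigr)\simeq H^1(K,Q\otimes\Gm).
\end{equation}

The next lemma is well known.

\begin{lemma}\label{lattices}
\begin{enumerate}[label=(\alph*)]
\item A torus is special if and only if its character lattice is invertible.
\item The following are equivalent: $BT$ is retract rational; $Q$ is invertible; $T^\circ(K)/R=0$ for every field extension $K/F$; $T$ is the kernel of a surjection of special tori.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) See \cite[Proposition 7.4]{CTS87} and \cite{Hur}.

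(b) The torus $D(P)$ is open in a representation of $T$, and $D(P)/T=D(Q)$. By \cite[Proposition 7.4]{CTS87} (see also \cite{Salt}), $D(Q)$ is retract rational if and only if there is an exact sequence $0\to Q\to P'\to Q'\to 0$ with $P'$ permutation and $Q'$ invertible. Since $Q$ is coflasque, such a sequence splits. It therefore exists if and only if $Q$ is invertible. The second and third conditions are equivalent by (a) and (\ref{R}). If $Q$ is invertible, then $T$ is the kernel of the surjection of special tori $D(P)\to D(Q)$. Conversely, such a presentation of $T$ gives a resolution of $L$ by two invertible lattices. After adding a complement, it is of the form (\ref{cofl}) with invertible kernel, so $BT$ is retract rational.
\end{proof}

To turn one non-trivial class into infinitely many we use function fields of infinite products, as in \cite{Tot16}.

\begin{defin}
Let $Y$ be an $F$-torus, and let $J$ be a set. An extension $K/F$ is \emph{$J$-generic for $Y$} if there is a family of $F$-tori, containing a copy $Y_j$ of $Y$ for each $j\in J$, such that $K$ is the union of the function fields of the products of finitely many members of the family.
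\end{defin}

Such an extension is regular. For any finite number of tori, there is an extension which is $J$-generic for all of them.

\begin{lemma}\label{generic}
Let $\varphi:U\to Y$ be a surjection of $F$-tori whose kernel is a torus, and set $C(K):=Y(K)/\varphi(U(K))$. Assume that $C(K_0)$ has an element of order $e$ for some extension $K_0/F$. If $K$ is $J$-generic for $Y$, then $C(K)$ contains $(\Z/e)^{(J)}$.
\end{lemma}

\begin{proof}
Let $\psi:Y'\to Y$ be a homomorphism of tori which sends the generic point of $Y'$ to $0\in C(F(Y'))$. We claim that $Y'(K')\to C(K')$ is zero for every extension $K'/F$. If $K'$ is finite, then $C(K')=0$ by Lang's theorem. Let $K'$ be infinite. The restriction of $\psi$ to some dense open subset $O\subseteq Y'$ lifts to $U$. Since $Y'(K')$ is dense in $Y'_{K'}$, we have $Y'(K')=O(K')\cdot O(K')$, and the claim follows.

Let $\eta\in C(F(Y))$ be the class of the generic point. It has finite order $e'$, because $C(F(Y))\subseteq H^1(F(Y),\on{Ker}\varphi)$. The claim, applied to the $e'$-th power map of $Y$, shows that $e$ divides $e'$.

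Let $\eta_j\in C(K)$ be the class of the generic point of $Y_j$, so that $e'\eta_j=0$. A relation $\sum n_j\eta_j=0$ already holds over the function field of a finite product $Y'$ of members of the family. Apply the claim to $\psi(y)=\prod y_j^{n_j}$, and to the $F(Y)$-point of $Y'$ which is generic in the factor $Y_j$ and equal to $1$ in the others. This gives $n_j\eta=0$. Hence the $\eta_j$ generate a copy of $(\Z/e')^{(J)}$.
\end{proof}

\section{The lattices $I/I^r$}\label{sec3}

Let $I$ be the augmentation ideal of the group ring $\Z[L]$. We have $I^j/I^{j+1}\simeq\Sym^j(L)$, where $([\chi_1]-1)\cdots([\chi_j]-1)$ corresponds to $\chi_1\cdots\chi_j$. For $r\geq 2$, the quotient $I/I^r$ is thus a $G$-lattice with a surjection $\pi_r:I/I^r\to L$. We set
\[U_r:=(I/I^r)\otimes\Gm.\]
The map $\pi_r$ induces a surjection $U_r\to T^\circ$ whose kernel is a torus.

\begin{prop}\label{lifting}
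For all sufficiently large $r$, the map $\pi_r$ lifts to a $G$-homomorphism $I/I^r\to P$. For such $r$ and every extension $K/F$, the image of $U_r(K)$ in $T^\circ(K)/R$ is trivial.
\end{prop}

\begin{proof}
The second assertion follows from the first and (\ref{R}). The obstruction to lifting $\pi_r$ is the image of the class of (\ref{cofl}) in
\[\on{Ext}^1_G(I/I^r,Q)=H^1(G,\on{Hom}(I/I^r,\Z)\otimes Q).\]
Let $\on{Pol}:=\varinjlim_r\on{Hom}(\Z[L]/I^r,\Z)$. This is the $G$-module of integer-valued polynomial functions on $L$, and it has $\varinjlim_r\on{Hom}(I/I^r,\Z)$ as a direct summand. It is therefore enough to prove that $H^1(G,\on{Pol}\otimes Q)=0$.

Fix a prime $p$, and let $\on{LC}$ be the $G$-module of locally constant functions $L\otimes\Z_p\to\Z$. It is the union of the permutation lattices $\on{Map}(L/p^jL,\Z)$. As $Q$ is coflasque, Shapiro's lemma gives $H^1(G,\on{LC}\otimes Q)=0$.

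In coordinates $x_i$ on $L$, the functions $\prod_i\binom{x_i}{n_i}$ form a $\Z$-basis of $\on{Pol}$. By Mahler's theorem, their reductions modulo $p^k$ form a basis of the module of locally constant functions $L\otimes\Z_p\to\Z/p^k$. Extension by continuity thus defines $G$-isomorphisms $\on{Pol}/p^k\simeq\on{LC}/p^k$, compatible as $k$ varies, and so
\[\on{Pol}\otimes\Q_p/\Z_p\simeq \on{LC}\otimes\Q_p/\Z_p.\]
For every torsion-free $G$-module $M$, the sequence $0\to\Z_{(p)}\to\Q\to\Q_p/\Z_p\to0$ yields $H^1(G,M)\otimes\Z_{(p)}\simeq\hat H^0(G,M\otimes\Q_p/\Z_p)$. Hence
\[H^1(G,\on{Pol}\otimes Q)\otimes\Z_{(p)}\simeq H^1(G,\on{LC}\otimes Q)\otimes\Z_{(p)}=0.\]
Since $p$ is arbitrary, the proof is complete.
\end{proof}

Proposition \ref{lifting} does not say for which $r$ a given point of $T^\circ$ stops lifting. We now give an example where this happens for $r=p+1$.

\begin{lemma}\label{example}
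Let $p$ be a prime, let $G=(\Z/p^2)^2$, and let $L$ be the augmentation ideal of $\Z[G]$, so that $T=R_{E/F}(\Gm)/\Gm$.
\begin{enumerate}[label=(\alph*)]
\item The map $H_1(G,I/I^{p+1})\to H_1(G,L)$ is not surjective.
\item If $F$ is a non-archimedean local field, then $U_{p+1}(F)\to T^\circ(F)$ is not surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sigma,\tau$ be the standard generators of $G$. For $a=\sum a_{ij}\sigma^i\tau^j\in L$, define elements of $\F_p$ by
\[x(a)=\sum i\,a_{ij},\quad y(a)=\sum j\,a_{ij},\quad z(a)=\sum ij\,a_{ij},\quad w(a)=\sum \binom i2 a_{ij}.\]
These are well defined, also for $p=2$, because $i$ and $j$ are taken modulo $p^2$. Since $\sum a_{ij}=0$, the linear forms $x$ and $y$ are $G$-invariant. We also have
\[z\circ\sigma=z+y,\qquad z\circ\tau=z+x,\qquad w\circ\sigma=w+x,\qquad w\circ\tau=w.\]
The function $f:=x^{p-1}z-x^{p-2}yw$ therefore satisfies
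\[f\circ\sigma=f,\qquad f\circ\tau=f+x^p=f+x.\]
As $f$ is polynomial of degree $p$, its linear extension to $\Z[L]$ vanishes on $I^{p+1}$. We obtain a homomorphism $\bar f:I/I^{p+1}\to\F_p$ such that
\begin{equation}\label{fbar}
\bar f\circ(\sigma-1)=0,\qquad \bar f\circ(\tau-1)=x\circ\pi_{p+1}.
\end{equation}

For a $G$-module $M$, the group $H_1(G,M)$ consists of the pairs $(u,v)\in M^2$ with $(\sigma-1)u+(\tau-1)v=0$, modulo the pairs of the form $(N_\sigma u,0)$, $(0,N_\tau v)$ and $((\tau-1)u,(1-\sigma)u)$. Here $N_\sigma$ and $N_\tau$ are the norm elements of the two cyclic factors. Hence $(u,v)\mapsto x(v)$ defines a homomorphism $H_1(G,L)\to\F_p$. It sends the class of $(1-\tau,\sigma-1)$ to $1$. On the other hand, if $(u,v)$ is a cycle for $I/I^{p+1}$, then by (\ref{fbar})
\[x(\pi_{p+1}(v))=\bar f\bigl((\sigma-1)u+(\tau-1)v\bigr)=0.\]

(b) For every $G$-lattice $M$, the Tate--Nakayama theorem gives an isomorphism $H_1(G,M)\simeq \hat H^0(G,M\otimes E^\times)$, natural in $M$. The right hand side is a quotient of $(M\otimes\Gm)(F)$, so (b) follows from (a).
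\end{proof}

\section{Proof of Theorem \ref{requiv}}\label{sec4}

Write $D(P)=R_{C/F}(\Gm)$ for an \'etale $F$-algebra $C$, and fix an integer $c\geq 3$. The torus $D(P)$ acts freely on $U:=R_{C/F}(\mathbb A^c\setminus\{0\})$, whose complement in $R_{C/F}(\mathbb A^c)$ has codimension $c$. We set $X:=U/T$ and $X_s:=X\times_FF_s$. Then $X$ is smooth and quasi-projective, $X(F)\neq\emptyset$, and $X_s$ is a toric variety. We have $\CH^n(X)=\CH^n(BT)$ for $n<c$.

Let $\mc M^i$ be the category of coherent sheaves on $X$ with support of codimension at least $i$. Let $K_*(X)^{(i)}$ be the image of $K_*(\mc M^i)$ in $K_*(X)$. The Brown--Gersten--Quillen spectral sequence \cite[\S 7]{Qui} has
\[E_1^{i,-j}=K_{j-i}(\mc M^i/\mc M^{i+1}),\qquad E_2^{i,-j}=A^i(X,K_j):=H^i_{\on{Zar}}(X,\mc K_j),\]
and converges to $K_{j-i}(X)$ with this filtration. Each $E_r^{n,-n}$, $r\geq2$, is a quotient of $\CH^n(X)$. We set
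\[N^n:=\on{Ker}\bigl(\CH^n(X)\to E_\infty^{n,-n}=K_0(X)^{(n)}/K_0(X)^{(n+1)}\bigr).\]

\begin{lemma}\label{upper}
Let $n\geq 1$. The group $N^n$ is killed by $(n-1)!$, and $\CH^n(X)/N^n$ is finitely generated. In particular, $(n-1)!\cdot\CH^n(BT)_{\tors}$ is finite.
\end{lemma}

\begin{proof}
The first assertion follows from Riemann--Roch without denominators \cite[Example 15.3.6]{Ful}. By localization and homotopy invariance in equivariant $K$-theory \cite{Tho}, $K_0(X)$ is a quotient of the representation ring $\Z[L]^G$ of $T$, which is a finitely generated ring. Elements of rank zero in $K_0(X)$ are nilpotent, so $K_0(X)$ is finitely generated as a group. For the last assertion, take $c>n$.
\end{proof}

We write $\mc M^i_s$ for the categories attached to $X_s$. Every $\chi\in L$ defines a line bundle on $X_s$. This gives a $\Gamma$-equivariant ring homomorphism $\Z[L]\to K_0(X_s)$, and so a $\Gamma$-homomorphism
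\[\theta:\Z[L]\otimes F_s^\times\to K_1(X_s).\]

\begin{lemma}\label{split}
\begin{enumerate}[label=(\alph*)]
\item For $i\leq c-2$ and $j\geq0$, the product map $\Sym^i(L)\otimes K_j(F_s)\to A^i(X_s,K_{i+j})$ is an isomorphism. Every element of this group is represented by an element of $K_j(\mc M^i_s)$.
\item For $2\leq r\leq c-1$, the map $\theta$ induces an isomorphism
\[(I/I^r)\otimes F_s^\times\simeq K_1(X_s)^{(1)}/K_1(X_s)^{(r)}.\]
\item The restriction map $\lambda:A^1(X,K_2)\to A^1(X_s,K_2)^\Gamma=T^\circ(F)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose an isomorphism $T_s\simeq\Gm^d$, and let $U':=(\mathbb A^c\setminus\{0\})^d$. The variety $(U_s\times U')/T_s$ is open in a vector bundle over $X_s$, and also in a vector bundle over $(\mathbb P^{c-1})^d$. In both cases the complement has codimension at least $c$, so removing it does not affect $A^i$ for $i\leq c-2$. The isomorphism follows from homotopy invariance and the projective bundle formula for $K$-cohomology \cite{Gil}. If $Z\subseteq X_s$ is a subvariety of codimension $i$ and $a\in K_j(F_s)$, then $[Z]\cdot a$ is represented by $[\mc O_Z]\cdot a\in K_j(\mc M_s^i)$.

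(b) By (a), in the spectral sequence of $X_s$ all differentials starting in a column $i\leq c-2$ vanish from the second page on. Hence $E_2=E_\infty$ in these columns. The image of $([\chi_1]-1)\cdots([\chi_i]-1)$ in $K_0(X_s)$ lies in $K_0(X_s)^{(i)}$, and its class in $E_\infty^{i,-i}$ is $\chi_1\cdots\chi_i$. Thus $\theta$ maps $I^i\otimes F_s^\times$ to $K_1(X_s)^{(i)}$, and for $i\leq c-2$ it induces on graded pieces the isomorphism of (a) with $j=1$.

(c) Let $\Z(2)$ denote Lichtenbaum's \'etale complex of weight two. By \cite[Theorem 1.1]{Kahn}, for a smooth connected variety $Y$ over any field $k$, the group $H^i(Y,\Z(2))$ vanishes for $i\leq 0$. For $i=1,2,3$ it equals $K_3(k(Y))_{\on{ind}}$, $A^0(Y,K_2)$ and $A^1(Y,K_2)$, respectively. As $X_s$ is rational, and by (a), the map $H^i(F_s,\Z(2))\to H^i(X_s,\Z(2))$ is an isomorphism for $i\leq 2$. A rational point of $X$ splits off the cohomology of the base field from the Hochschild--Serre spectral sequence. In the complementary summand, the rows $i\leq2$ vanish. Since $H^3(k,\Z(2))=0$ for every field $k$, we get $H^3(X,\Z(2))\simeq H^3(X_s,\Z(2))^\Gamma$.
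\end{proof}

We return to the spectral sequence of $X$. For $r\geq 2$, no differential arrives in $E_r^{1,-2}$. This group is therefore a subgroup of $A^1(X,K_2)$. It consists of the classes represented by elements of $K_1(\mc M^1/\mc M^{r+1})$.

\begin{lemma}\label{survive}
Let $2\leq r\leq c-1$.
\begin{enumerate}[label=(\alph*)]
\item Every $R$-trivial element of $T^\circ(F)$ belongs to $\lambda(E_r^{1,-2})$.
\item Every element of $\lambda(E_r^{1,-2})$ lifts to $U_r(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (\ref{R}), the $R$-trivial elements are sums of norms $N_{F'/F}(\chi\otimes a)$, where $F'=E^H$ for a subgroup $H\subseteq G$, $\chi\in L^H$ and $a\in F'^\times$. Choose a divisor $\sum n_iZ_i$ on $X_{F'}$ with class $\chi$. The push-forward of $\sum n_i[\mc O_{Z_i}]\cdot a$ along $X_{F'}\to X$ is an element of $K_1(\mc M^1)$. Its class in $A^1(X,K_2)$ lies in every $E_r^{1,-2}$, and $\lambda$ sends it to $N_{F'/F}(\chi\otimes a)$.

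(b) Let $t\in T^\circ(F)$ be represented by $y\in K_1(\mc M^1/\mc M^{r+1})$, and let $y_s$ be the pullback of $y$ to $X_s$. We claim that for $1\leq j\leq r$
\begin{equation}\label{claim}
y_s\in\on{Im}K_1(\mc M^1_s)+\on{Im}K_1(\mc M_s^j/\mc M_s^{r+1}).
\end{equation}
This is clear for $j=1$. Let $j<r$, and let $y'\in K_1(\mc M_s^j/\mc M_s^{r+1})$. Since $j+2\leq r+1$, the image of $y'$ in $K_1(\mc M_s^j/\mc M_s^{j+1})$ is a cycle for $d_1$. Since $j\leq c-2$, Lemma \ref{split}(a) shows that it differs by a $d_1$-boundary from the image of an element of $K_1(\mc M^j_s)$. The $d_1$-boundaries also come from $K_1(\mc M_s^j)$. After subtracting the image of an element of $K_1(\mc M_s^j)$, we may thus assume that $y'$ vanishes in $K_1(\mc M_s^j/\mc M_s^{j+1})$. By localization, it then comes from $K_1(\mc M_s^{j+1}/\mc M_s^{r+1})$. This proves (\ref{claim}) by induction.

By the case $j=r$, there is $u\in K_1(\mc M_s^1)$ with the same image as $y_s$ in $K_1(\mc M_s^1/\mc M_s^r)$. Let $\bar u$ be the class of $u$ in $K_1(X_s)^{(1)}/K_1(X_s)^{(r)}$. By localization, this group embeds in $K_1(\mc M_s^0/\mc M_s^r)$. There $\bar u$ coincides with the image of $y_s$, so $\bar u$ is $\Gamma$-invariant. By Lemma \ref{split}(b), we may view $\bar u$ as an element of $((I/I^r)\otimes F_s^\times)^\Gamma=U_r(F)$. As $r\geq 2$, the elements $u$ and $y_s$ have the same class in $A^1(X_s,K_2)$. Hence $\bar u$ maps to $t$.
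\end{proof}

The following is a more precise version of Theorem \ref{requiv}.

\begin{prop}\label{filtration}
Let $m\geq 3$ be such that $\pi_m$ lifts to $P$. There is a filtration $T^\circ(F)/R=\mc F^3\supseteq\dots\supseteq\mc F^{m+1}=0$ such that, for $3\leq n\leq m$:
\begin{enumerate}[label=(\alph*)]
\item $\mc F^n/\mc F^{n+1}$ is isomorphic to a subquotient of the $(n-1)!$-torsion subgroup of $\CH^n(BT)$;
\item every element of $T^\circ(F)$ whose class lies in $\mc F^{n+1}$ lifts to $U_n(F)$;
\item $\mc F^3/\mc F^4$ is isomorphic to a subgroup of finite index of $\CH^3(BT)_{\tors}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $c=m+2$. For $3\leq n\leq m+1$, let $\mc F^n$ be the image of $\lambda(E_{n-1}^{1,-2})$ in $T^\circ(F)/R$. By Lemma \ref{split}(c), $\mc F^3=T^\circ(F)/R$. Lemma \ref{survive} gives (b), and so $\mc F^{m+1}=0$ by Proposition \ref{lifting}. By Lemma \ref{survive}(a),
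\[\mc F^n/\mc F^{n+1}\simeq E_{n-1}^{1,-2}/E_n^{1,-2}\simeq\on{Im}\bigl(d_{n-1}:E_{n-1}^{1,-2}\to E_{n-1}^{n,-n}\bigr).\]
This is a subquotient of $N^n$, so (a) follows from Lemma \ref{upper}.

Only two differentials arrive in position $(3,-3)$ from the second page on. One is $d_2$ on $E_2^{1,-2}$. The other is $d_3$ on $E_3^{0,-1}$, which is zero because units of $X$ come from $K_1(X)$. Therefore $\mc F^3/\mc F^4\simeq N^3$, and (c) also follows from Lemma \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{requiv}]
By Proposition \ref{lifting}, there is $m\geq3$ such that $\pi_m$ lifts to $P$. The lift is equivariant for every subgroup of $G$. Hence Proposition \ref{filtration} applies to $T_K$, with the same $m$, for every extension $K/F$.
\end{proof}

\section{The case where $BT$ is retract rational}\label{sec5}

Assume that $Q$ is invertible. Adding a complement of $Q$ to the first two terms of (\ref{cofl}), we obtain an exact sequence
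\begin{equation}\label{two}
0\to P_1\xrightarrow{f}P_0\to L\to0,
\end{equation}
with $P_0$ invertible and $P_1$ permutation. Let $\Sigma$ be a permutation basis of $P_1$. For $\Delta\subseteq\Sigma$, let $G_\Delta$ be the stabilizer of $\Delta$, and let $e_\Delta:=\prod_{s\in\Delta}f(s)\in\Sym(P_0)$. We write $\mc C$ for the complex $P_1\to P_0$, placed in homological degrees $1$ and $0$. Parts (a) and (b) of the next proposition are the results of Karpenko and Sala \cite{Sala}. We include a proof of the form that we need.

\begin{prop}\label{presentation}
Consider any sequence (\ref{two}) with $P_0$ invertible and $P_1$ permutation, and set $S:=D(P_0)$.
\begin{enumerate}[label=(\alph*)]
\item The restriction map $\CH^*(BS)\to\Sym(P_0)^G$ is an isomorphism.
\item The map $\CH^*(BS)\to\CH^*(BT)$ is surjective, with kernel
\[\sum_{\emptyset\neq\Delta\subseteq\Sigma}\on{Tr}_{G_\Delta}^G\bigl(e_\Delta\cdot\Sym(P_0)^{G_\Delta}\bigr).\]
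\item For every $n\geq1$, the group $H_0((\mc C^{\otimes n})^G)$ is a direct summand of $\CH^n(B(T^n))$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose first that $P_0$ is permutation. Then $BS$ is approximated by a Weil restriction of $\mathbb P^{c-1}$, which over $E$ is a product of projective spaces. The group $G$ permutes the cells of the product decomposition, and each orbit of cells descends to an affine space over a subfield of $E$. The closures of these affine spaces generate the Chow groups. In degree less than $c$, their classes restrict to the orbit sums of monomials, which form a basis of $\Sym(P_0)^G$. In general, the map in (a) is a retract of the corresponding map for a permutation lattice.

(b) We use equivariant Chow groups \cite{EG}. The torus $D(P_1)=S/T$ is open in the representation $W$ of $S$ with weights $\Sigma$. The map in question is the restriction $\CH^*_S(W)\to\CH^*_S(S/T)$. It is surjective, and its kernel is generated by the equivariant cycles on the complement.

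Let $F_\Delta:=E^{G_\Delta}$, and let $W_\Delta\subseteq W_{F_\Delta}$ be the subspace on which the coordinates in $\Delta$ vanish. The complement has a stratification indexed by the orbits of non-empty subsets $\Delta$. The finite map $W_\Delta\to W$ identifies the stratum of $\Delta$ with an open subset of $W_\Delta$. By localization, the kernel is the sum of the images of the groups $\CH^*_S(W_\Delta)=\Sym(P_0)^{G_\Delta}$. The push-forward is given by $y\mapsto\on{Tr}_{G_\Delta}^G(e_\Delta y)$.

(c) Apply (b) to the direct sum of $n$ copies of (\ref{two}). The resulting presentation is graded by $\mathbb N^n$, and the component of degree $(1,\dots,1)$ is a quotient of $(P_0^{\otimes n})^G$. A relation of this degree is in the image of $(P_0\otimes\dots\otimes P_1\otimes\dots\otimes P_0)^G$, with $P_1$ in a position whose copy of $\Sigma$ meets $\Delta$. Conversely, for any $G$-lattice $M$, the group $(P_1\otimes M)^G$ is generated by the $\on{Tr}_{G_s}^G(s\otimes y)$ with $s\in\Sigma$ and $y\in M^{G_s}$. So these images consist of relations, and the component is $H_0((\mc C^{\otimes n})^G)$.
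\end{proof}

The next computation uses a Koszul complex in a way familiar from modular invariant theory; compare \cite{Kem}.

\begin{prop}\label{cube}
Let $T=(R^{(1)}_{E/F}(\Gm))^3$ be the cube of the norm one torus. Then $\CH^3(BT)_{\tors}\simeq\on{Hom}(G,\Q/\Z)$.
\end{prop}

\begin{proof}
We have a sequence (\ref{two}) with $P_1=\Z^3$ and $P_0=\Z[G]^3$. Let $R_i:=\Sym^i(P_0)$, which is a permutation lattice. The Koszul complex of (\ref{two}) in degree $3$ is an exact sequence
\[0\to\Z\to R_1^3\to R_2^3\xrightarrow{\partial} R_3\to\Sym^3(L)\to0.\]
By Proposition \ref{presentation}, $\CH^3(BT)=R_3^G/\partial((R_2^3)^G)$. Its torsion subgroup is the kernel of the map to $\Sym^3(L)$, that is, $(\on{Im}\partial)^G/\partial((R_2^3)^G)$. Since $H^1(G,R_2)=0$, this group is $H^1(G,\on{Ker}\partial)$. Since $R_1$ is a free $\Z[G]$-module, $H^1(G,\on{Ker}\partial)\simeq H^2(G,\Z)\simeq\on{Hom}(G,\Q/\Z)$.
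\end{proof}

We now show that torsion appears whenever (\ref{two}) does not split. The underlying fact is that cohomological Mackey functors have finite finitistic dimension \cite{BSW}. We argue directly, using a complex of the kind employed by P.~Balmer and M.~Gallauer \cite{BG}.

\begin{prop}\label{splits}
Assume that $H_0((\mc C^{\otimes n})^H)$ is torsion-free for every $n\geq1$ and every subgroup $H\subseteq G$. Then (\ref{two}) splits.
\end{prop}

\begin{proof}
We first show by induction on $n\geq0$ that
\begin{equation}\label{acyclic}
H_i((\mc C^{\otimes n})^H)=0\qquad\text{for all $i>0$ and all $H\subseteq G$.}
\end{equation}
The complex $(\mc C^{\otimes n})^H$ is the cone of $(\mc C^{\otimes(n-1)}\otimes P_1)^H\to(\mc C^{\otimes(n-1)}\otimes P_0)^H$. Both of these complexes are summands of direct sums of complexes $(\mc C^{\otimes(n-1)})^{H'}$ with $H'\subseteq H$. Their homology is thus torsion-free and concentrated in degree $0$. The induced map on $H_0$ is injective after tensoring with $\Q$, so it is injective. This proves (\ref{acyclic}).

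Suppose that (\ref{two}) does not split. Then it does not split over some $p$-subgroup, and we replace $G$ by a minimal such subgroup. Now $G$ is a non-trivial $p$-group, and (\ref{two}) splits over all its proper subgroups. We tensor with $\Z_p$, keeping the notation. The sequence remains non-split, and by the Krull--Schmidt theorem $P_0$ becomes a permutation module. We call a module \emph{induced} if it is a direct sum of modules $\Z_p[G/H]$ with $H\neq G$. Write $P_i=P_i'\oplus P_i''$, with $G$ acting trivially on $P_i'$ and with $P_i''$ induced.

Since $f$ splits over proper subgroups, Frobenius reciprocity shows that the projection $P_1\to P_1''$ extends to $P_0$. Suppose that the component $f':P_1'\to P_0'$ of $f$ has a left inverse. Combining the two maps, we get $\rho:P_0\to P_1$ such that $\rho f$ is triangular with identities on the diagonal. Then $f$ splits, a contradiction. Hence $f'$ is not injective modulo $p$, and there is a primitive vector $v\in P_1'$ with $f'(v)\in pP_0'$. Multiplication by $p$ on $\Z_p$ factors through $\Z_p[G/H]$ for any $H$ of index $p$. Therefore $v:\Z_p\to P_1$ is a split injection such that $fv$ factors through an induced module.

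For each subgroup $H$ of index $p$, choose a generator $g$ of $G/H$, and consider the exact complex
\[\kappa_H:=\bigl(\Z_p\to\Z_p[G/H]\xrightarrow{g-1}\Z_p[G/H]\to\Z_p\bigr)\]
in degrees $3,2,1,0$. Let $\kappa$ be the tensor product of all the $\kappa_H$, and let $l$ be its length. Each $\kappa_H$ is contractible over $H$, so $\kappa$ is contractible over every proper subgroup. Hence $(\kappa\otimes M)^G$ is acyclic when $M$ is induced. On the other hand, $H_0(\kappa^G)=\Z/p$. Let $b$ be the largest integer with $H_b(\kappa^G)\neq0$, and set $\Psi(M):=H_b((\kappa\otimes M)^G)$. If $M$ is a permutation module, then $(\kappa\otimes M)^G$ has no homology in degrees greater than $b$.

We compute the homology of $(\kappa\otimes\mc C^{\otimes n})^G$ in two ways. Filtering by the degree in $\mc C^{\otimes n}$, we find
\[H_{n+b}((\kappa\otimes\mc C^{\otimes n})^G)\simeq\on{Ker}\bigl(\Psi(P_1^{\otimes n})\to\Psi((\mc C^{\otimes n})_{n-1})\bigr).\]
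The map $v^{\otimes n}:\Z_p\to P_1^{\otimes n}$ is a split injection, and its composition with the differential factors through an induced module. So this kernel contains $\Psi(\Z_p)\neq0$. Filtering instead by the degree in $\kappa$ and using (\ref{acyclic}), we see that the homology vanishes in degrees greater than $l$. For $n>l$, this is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Assume (i). By Lemma \ref{lattices}(b), $Q$ is invertible, so we have a sequence (\ref{two}). Let $K/F$ be an extension, and let $H:=\on{Gal}(EK/K)$. Write $P_0$ as a summand of a permutation lattice $P'$. By Proposition \ref{presentation}, $\CH^*(BT_K)$ is a quotient of $\Sym(P_0)^H$, and so of $\Sym(P')^H$. This ring is finitely generated. As a group, it is generated by orbit sums of monomials, which are transferred Euler classes. If $K/F$ is regular, then $H=G$. Hence (ii), (iii) and (iv) hold.

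Assume now that (i) fails. By Lemma \ref{lattices}(b), $T^\circ(K_0)/R\neq0$ for some extension $K_0/F$. Let $J$ be an uncountable set of cardinality greater than that of $\CH^*(BT)$, and let $K$ be $J$-generic for $T^\circ$. By (\ref{R}) and Lemma \ref{generic}, $T^\circ(K)/R$ has cardinality at least $|J|$. By Theorem \ref{requiv}, the same is true of $\CH^n(BT_K)_{\tors}$ for some $n\leq m$. As $K/F$ is regular, (iv) fails. A finitely generated ring is countable, and there are only countably many transferred Euler classes, so (ii) and (iii) fail as well.

(b) If $T$ is special, then $L$ is invertible, and Proposition \ref{presentation}(a) applies to every $(T^n)_K$. Conversely, assume that all the rings $\CH^*(B(T^n)_K)$ are torsion-free. By Theorem \ref{requiv}, $T^\circ(K)/R=0$ for every $K/F$. By Lemma \ref{lattices}(b), $Q$ is invertible, so we have a sequence (\ref{two}). Proposition \ref{presentation}(c), applied over the fields $E^H$, shows that all the groups $H_0((\mc C^{\otimes n})^H)$ are torsion-free. By Proposition \ref{splits}, $L$ is a summand of $P_0$. Thus $L$ is invertible, and $T$ is special.
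\end{proof}

\section{Proof of Theorem \ref{groups}}\label{sec7}

Let $q>1$ be a prime power. If $\ell\equiv1\pmod q$ is a prime, then $\Q_\ell$ has a Galois extension with group $(\Z/q)^2$. Such primes are odd. By the Grunwald--Wang theorem, for any finite set of them there is a Galois extension $E/\Q$ with group $G=(\Z/q)^2$ whose decomposition group at each of these primes is $G$.

\begin{prop}\label{infinite}
Let $p$ be a prime, and let $q>1$ be a power of $p$.
\begin{enumerate}[label=(\alph*)]
\item There are $\Q$-tori $T$ and $Y$ such that $\CH^{p+1}(BT_K)$ contains $(\Z/p)^{(J)}$ whenever $J$ is infinite and $K$ is $J$-generic for $Y$.
\item There are $\Q$-tori $T$ and $Y$ such that $\CH^{q^2-1}(BT_K)$ contains $(\Z/q)^{(J)}$ whenever $J$ is uncountable and $K$ is $J$-generic for $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Choose $E/\Q$ with group $G=(\Z/p^2)^2$, equal to the decomposition group at some prime $\ell$. Let $T:=R_{E/\Q}(\Gm)/\Gm$ and $Y:=T^\circ$, and let $C(K)$ be the cokernel of $U_{p+1}(K)\to T^\circ(K)$. By Lemma \ref{example}(b), $C(\Q_\ell)\neq0$. By Lemma \ref{generic}, $|C(K)|\geq|J|$.

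Apply Proposition \ref{filtration} to $T_K$, with $m\geq p+1$. By part (b), $C(K)$ is a quotient of $\mc F^3/\mc F^{p+2}$. All torsion in $\CH^*(BT_K)$ is killed by $|G|=p^4$. By part (a), it follows that $\mc F^n=\mc F^{n+1}$ for $3\leq n\leq p$, and that $\mc F^{p+1}/\mc F^{p+2}$ is a subquotient of the $p$-torsion subgroup of $\CH^{p+1}(BT_K)$. This $\F_p$-vector space thus has cardinality, and hence dimension, at least $|J|$.

(b) Choose $E/\Q$ with group $G=(\Z/q)^2$, equal to the decomposition group at some prime $\ell$. Let $Y:=R^{(1)}_{E/\Q}(\Gm)$, which has dimension $d:=q^2-1$. By \cite[Proposition 15]{CTS77} and local class field theory,
\[Y(\Q_\ell)/R\simeq\hat H^{-1}(G,(E\otimes\Q_\ell)^\times)\simeq H_2(G,\Z)\simeq\Z/q.\]
Let $Z$ be a smooth projective toric compactification of $Y$; see \cite{CTHS}. Set $T:=D(\on{Pic}Z_E)$. The boundary divisors of $Z_E$ give a flasque resolution $1\to T\to S\to Y\to1$, so that $Y(K)/R=Y(K)/S(K)\simeq H^1(K,T)$; see \cite{CTS77}. By Lemma \ref{generic}, $H^1(K,T)$ contains $(\Z/q)^{(J)}$.

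By \cite[Proposition 5.6]{MP}, $S\to Y$ extends to a $T$-torsor over $Z$ whose total space is open in a representation of $T$. We obtain homomorphisms
\[\CH^d(BT_K)\to\CH^d(Z_K)=\CH_0(Z_K)\to H^1(K,T).\]
The first is surjective by localization. The second is the evaluation of the torsor on zero-cycles \cite[Proposition 12]{CTS77}. It is surjective, because it is already surjective on the points of $Y(K)$.

The subgroup $B:=\CH^d(BT_K)_{\tors}$ has countable index in $\CH^d(BT_K)$. Hence $(q/p)B$ maps onto a subgroup of countable index of $(q/p)H^1(K,T)$, and so it has cardinality at least $|J|$. Since $B$ is killed by $q^2$, it is a direct sum of cyclic $p$-groups by Pr\"ufer's theorem. At least $|J|$ of them must have order at least $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
We use two formal facts. For $n>0$, the group $\CH^n(B(T_1\times T_2))$ contains $\CH^n(BT_1)\oplus\CH^n(BT_2)$ as a direct summand. Moreover, $\CH^n(B(T\times\Gm))\simeq\bigoplus_{i\leq n}\CH^i(BT)$.

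(a) Every finite abelian group is a Galois group over $\Q$, and is isomorphic to its dual. So (a) follows from Proposition \ref{cube}.

(b) For $n\geq3$, non-zero $p$-torsion occurs by (a). For $n\leq2$, the first assertion follows from \cite[Theorem 4.7]{BM} and \cite{Sca}. If $n\leq p$, then $p$ does not divide $(n-1)!$, so the $p$-torsion of $\CH^n(BT)$ is finite by Lemma \ref{upper}. If $n>p$, it can be infinite by Proposition \ref{infinite}(a).

(c) The condition is necessary by Lemma \ref{upper}. Conversely, assume that $(n-1)!\cdot A$ is finite. Then $A$ has finite exponent, so it is a direct sum of cyclic groups. Since $(n-1)!$ is square-free, $A$ embeds in $A_0\oplus\bigoplus_{p<n}(\Z/p)^{(J)}$ for some finite group $A_0$ and some infinite set $J$. Let $K/\Q$ be $J$-generic for the tori $Y$ of Proposition \ref{infinite}(a), for all primes $p<n$. Let $T$ be the product of the corresponding tori of that proposition, of the torus given by (a) for $A_0$, and of $\Gm$. As $K/\Q$ is regular, Proposition \ref{cube} gives the same group over $K$ as over $\Q$. Therefore $A$ embeds in $\CH^n(BT_K)$.

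(d) The condition is necessary because $\CH^*(BT)_{\tors}$ is killed by $|G|$. An abelian group of finite exponent embeds in $\bigoplus_i(\Z/q_i)^{(J)}$, for finitely many prime powers $q_i$ and an uncountable set $J$. We conclude as in (c), using Proposition \ref{infinite}(b).
\end{proof}

\begin{rmk}
The dependence on the base field is already visible over $\Q$. In the proof of Proposition \ref{infinite}(a), choose $E$ with decomposition group $G$ at $s$ primes $\ell_1,\dots,\ell_s$. The closure of $T^\circ(\Q)$ in $\prod_iT^\circ(\Q_{\ell_i})$ has index bounded in terms of the $G$-lattice $L$; see \cite[Proposition 19]{CTS77}. The image of $U_{p+1}(\Q_{\ell_i})$ in $T^\circ(\Q_{\ell_i})$ is a proper open subgroup. Hence $|C(\Q)|$ tends to infinity with $s$, and so does the order of $\CH^{p+1}(BT)_{\tors}$. In particular, Merkurjev's bound for $\CH^2(BT)_{\tors}$ in terms of $G$ and $L$ has no analogue in codimension $3$, even for tori over $\Q$.
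\end{rmk}

\end{document}
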